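\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem_}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Sone}{\mathfrak{S}_1}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ima}{\operatorname{Im}}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Lat}{\operatorname{Lat}}
\newcommand{\mt}{\operatorname{mt}}
\newcommand{\tr}{\operatorname{tr}}

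\begin{document}
\sloppy

\title[Non-spectral parts of complete perturbations]
{Non-spectral parts of complete perturbations\\ of compact selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baranov and Yakubovich proved that every compact selfadjoint operator with simple spectrum and trivial kernel has a rank one perturbation for which spectral synthesis fails with infinite defect. We determine the possible structure of this defect. Every injective compact normal operator has a single rank one perturbation, complete together with its adjoint, in which each compact subset of the line appears as the ordered set of all invariant subspaces with some fixed spectral part. In the selfadjoint case no other ordered set can appear.

We also characterize the Volterra operators that occur as non-spectral parts of complete rank $r$ perturbations of compact selfadjoint operators. For trace class perturbations we do this for each prescribed unperturbed operator.

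\medskip
\noindent{\bf M.S.C.(2020):} Primary: 47A55, 47A15; Secondary: 47B07, 30D20.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\LL$ be a compact operator on a separable Hilbert space $H$. By \emph{root vectors} we always mean eigenvectors and generalized eigenvectors for nonzero eigenvalues. The \emph{spectral part} $\E(\M)$ of a closed invariant subspace $\M$ is the closed span of the root vectors lying in $\M$. We call $\LL$ \emph{complete} if $\E(H)=H$, and \emph{bicomplete} if $\LL$ and $\LL^*$ are both complete. In the latter case $\ker\LL=\ker\LL^*=0$.

Spectral synthesis is the property that $\M=\E(\M)$ for all $\M$. Its failure is described by two objects. The first is the compression of $\LL$ to $\M\ominus\E(\M)$. This is a Volterra operator, that is, a compact operator with spectrum $\{0\}$. Any operator unitarily equivalent to such a compression will be called a \emph{Volterra part} of $\LL$. The second is the \emph{fibre} of $\M$: the set of all invariant subspaces with the same spectral part as $\M$, ordered by inclusion.

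\subsection{Theorems of Nikolski and of Baranov and Yakubovich}
The first complete compact operators with nontrivial Volterra parts are due to Hamburger \cite{ham}. For general compact operators there is no restriction on these parts.

\begin{theorem_}[Nikolski \cite{nik}]
Every Volterra operator is the restriction of a complete compact operator to an invariant subspace.
\end{theorem_}

Hamburger's phenomenon persists for the smallest perturbations of selfadjoint operators.

\begin{theorem_}[Baranov and Yakubovich {\cite[Theorems 1.3 and 1.5]{by}}]
Let $\A$ be compact and selfadjoint, with simple spectrum and trivial kernel. It has a bicomplete rank one perturbation with real spectrum such that $\dim(\M\ominus\E(\M))=\infty$ for some $\M$. It also has a complete injective rank one perturbation with real spectrum such that the root vectors of the adjoint span a subspace of infinite codimension.
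\end{theorem_}

Baranov, Belov and Borichev \cite[Theorem 1.5]{bbb} showed that $\dim(\M\ominus\E(\M))$ may be any prescribed finite or infinite number. Baranov \cite[Theorem 2.6]{bar} extended these examples to normal operators $\A$. He also proved \cite[Theorem 2.7]{bar} that, for selfadjoint $\A$ and under a cyclicity assumption, each fibre of a bicomplete rank one perturbation is totally ordered.

\subsection{Statement of the problems}
These constructions prescribe the dimension of a Volterra part. We consider the following questions.
\begin{itemize}
\item Which ordered sets are fibres of rank one perturbations of a given operator?
\item Which operators are Volterra parts of finite rank or trace class perturbations of selfadjoint operators?
\end{itemize}

\subsection{Our methods}
We use no functional model. Our perturbations are block triangular: a Volterra operator is placed between two diagonal operators, and completeness follows from the divergence of two series. In the rank one case the Volterra block is a limit of backward shifts on spaces of polynomials. Adding one distant interpolation node changes the chain of invariant subspaces in a way that we can prescribe.

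The use of sparse subsequences of the spectrum follows \cite{by,bbb}. The description of an orthogonal complement by values of entire functions goes back to \cite{bb}. The necessary conditions rest on Krein's theorem and on contractive operator functions of the kind used in Naboko's model \cite{nab}.

\subsection{Main results}
We write $ab^*$ for the operator $x\mapsto\langle x,b\rangle a$, $\Sone$ for the trace class, $\mu_n(V)$ for the singular numbers of $V$, and $\Lat V$ for its lattice of invariant subspaces.

\subsubsection{A universal rank one perturbation}
In the next two theorems $\A$ is a compact normal operator with trivial kernel on an infinite-dimensional space. We fix an orthonormal basis with $\A e_j=s_je_j$, and denote by $a_j,b_j$ the coordinates of $a,b$ in this basis.

\begin{theorem}\label{universal}
There is a bicomplete operator $\LL=\A+ab^*$ with $\sigma(\LL)\subset\sigma(\A)$ such that every nonempty compact set $K\subset\BR$ is order isomorphic to some fibre of $\LL$.

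Given a positive function $\omega$ with $\omega(t)\to\infty$ as $t\to\infty$, one can have in addition
\begin{equation}\label{smooth}
\sum_j\frac{|a_j|^2+|b_j|^2}{|s_j|^2\,\omega(1/|s_j|)}<\infty.
\end{equation}
\end{theorem}

Thus one operator exhibits all finite defects, chains of every countable successor ordinal type, Cantor chains and continuous chains.

For selfadjoint $\A$ both assertions are optimal. Every fibre of a complete rank one perturbation is isomorphic to a compact subset of $\BR$. This is essentially Baranov's ordering theorem; see Proposition \ref{order}. If \eqref{smooth} holds with a bounded $\omega$, then $\LL$ is a weak perturbation of $\A$, and an injective one admits spectral synthesis by a theorem of Markus \cite{mar}.

The second example of Baranov and Yakubovich has a similar refinement.

\begin{theorem}\label{adjoint}
Let $K\subset\BR$ be a compact set with at least two points. There is a complete operator $\LL=\A+ab^*$ with $\sigma(\LL)\subset\sigma(\A)$, satisfying \eqref{smooth}, such that the $\LL$-invariant subspaces orthogonal to all root vectors of $\LL^*$ form a chain isomorphic to $K$. This operator is injective if and only if $\min K$ is not isolated in $K$.
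\end{theorem}

\subsubsection{Volterra parts of finite rank perturbations}
Let $V$ be a Volterra operator on a nonzero space, and let $n_\pm(V)$ be the ranks of the positive and negative parts of $\ima V$.

\begin{theorem}\label{finite}
For an integer $r\ge1$ the following are equivalent:

\textup{(i)} $V$ is a Volterra part of a bicomplete perturbation, of rank at most $r$, of some compact selfadjoint operator;

\textup{(ii)} $\mu_n(V)=o(1/n)$ and $\max\{n_+(V),n_-(V)\}+\dim(\ker V\cap\ker V^*)\le r$.
\end{theorem}

For example, let $\mathcal J$ be the integration operator on $L^2(0,1)$. Then $\mathcal J^2$ occurs for $r=1$, while $i\mathcal J$ occurs for no $r$, although its imaginary part has rank one.

\subsubsection{Trace class perturbations of a given operator}
For trace class perturbations both the unperturbed operator and the Volterra part can be prescribed. Let $\beta_k$ be the nonzero eigenvalues of $\rea V$, repeated according to multiplicity.

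\begin{theorem}\label{nuclear}
Let $\A$ be a compact selfadjoint operator with trivial kernel on an infinite-dimensional space. The following are equivalent:

\textup{(i)} $V$ is a Volterra part of a bicomplete operator $\LL$ with $\LL-\A\in\Sone$;

\textup{(ii)} $\ima V\in\Sone$, $\mu_n(V)=o(1/n)$, and $\sum_k|\beta_k-s_k'|<\infty$ for some sequence $(s_k')$ whose nonzero terms are eigenvalues of $\A$, each used at most as often as its multiplicity.
\end{theorem}

For one classical operator the last condition is automatic.

\begin{corollary}\label{bm}
Let $c>0$ and let $\A$ be diagonal with the simple eigenvalues $c/n$, $n\in\BZ\setminus\{0\}$. The Volterra parts of bicomplete trace class perturbations of $\A$ are exactly the Volterra operators $V$ with $\ima V\in\Sone$ and $\mu_n(V)=o(1/n)$.
\end{corollary}

We do not obtain a description of the pairs $(\A,V)$ that occur for perturbations of a fixed finite rank. In Theorem \ref{finite} the unperturbed operator depends on $V$.

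\subsection{Organization of the paper}
{\it Section 2} contains the triangular extension lemma and the facts about entire functions that we need. In {\it Section 3} we estimate the size of Volterra parts and prove that fibres are ordered. Theorems \ref{universal} and \ref{adjoint} are proved in {\it Section 4}, and the remaining results in {\it Section 5}.

\section{Fibres and triangular extensions}

\subsection{Description of a fibre}\label{fibres}
Let $\M_1\subset\M_2$ be invariant subspaces of a compact operator $\LL$. Applying Riesz projections, we see that each root vector of the operator induced on $\M_2/\M_1$ is the image of a root vector in $\M_2$. Consequently, if $\E$ is an invariant subspace spanned by root vectors, then an invariant subspace $\M\supset\E$ has spectral part $\E$ if and only if $\LL$ induces a Volterra operator on $\M/\E$.

Let $\LL'$ be the compression of $\LL$ to $H\ominus\E$, and put
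\begin{equation}\label{defD}
D=\{x\in H\ominus\E:\ (1-z\LL')^{-1}x\ \text{is an entire function of } z\}.
\end{equation}
This is the intersection of the kernels of the Riesz projections of $\LL'$ at its nonzero eigenvalues. It is therefore the orthogonal complement to the root vectors of $\LL'^*$, and the largest invariant subspace on which $\LL'$ is Volterra. The fibre of $\E$ is
\[
\{\E\oplus Y:\ Y\in\Lat(\LL'|_D)\}.
\]

\subsection{Triangular extensions}
\begin{lemma}\label{glue}
Consider a compact operator on $H_-\oplus N\oplus H_+$ of the form
\[
\LL=\begin{pmatrix}\A_-&C_-^*&*\\0&V&C_+\\0&0&\A_+\end{pmatrix}.
\]
Here $V$ is Volterra, and $\A_\pm e_j=s_je_j$ with $s_j\neq0$, where $\{e_j\}_{j\in I_\pm}$ are orthonormal bases of $H_\pm$. Then $V$ is a Volterra part of $\LL$, and $\sigma(\LL)\subset\sigma(\A_-)\cup\sigma(\A_+)\cup\{0\}$. If
\begin{equation}\label{plus}
\sum_{j\in I_+}|\langle(s_j-V)^{-1}C_+e_j,h\rangle|^2=\infty\quad\text{for all } h\in N\setminus\{0\},
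\end{equation}
then $\LL$ is complete. If
\begin{equation}\label{minus}
\sum_{j\in I_-}|\langle(\bar s_j-V^*)^{-1}C_-e_j,h\rangle|^2=\infty\quad\text{for all } h\in N\setminus\{0\},
\end{equation}
then $\LL^*$ is complete.
\end{lemma}

\begin{proof}
The inclusion of spectra is clear, and $\E(H_-\oplus N)=H_-$ by Subsection \ref{fibres}. The operator induced on $N\oplus H_+$ has the eigenvectors $(s_j-V)^{-1}C_+e_j\oplus e_j$, $j\in I_+$. If $h\oplus h_+$ is orthogonal to all of them, the sum in \eqref{plus} equals $\|h_+\|^2$. Hence $h=0$, and then $h_+=0$. Since $H_-$ is spanned by eigenvectors, $\LL$ is complete. The operator $\LL^*$ has the same form on $H_+\oplus N\oplus H_-$.
\end{proof}

\subsection{Entire functions}
Put $\mt f=\limsup_{y\to+\infty}y^{-1}\log|f(iy)|$. Recall two properties of this mean type in a half-plane $\ima z>h$. It is additive on products of functions of bounded type. If $f$ is analytic, $|f|\le C$ and $\mt f\le-\tau\le 0$, then $|f(z)|\le Ce^{-\tau(\ima z-h)}$. We shall also use the following classical results.

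\smallskip
(F1) \cite[Theorem V.5.2]{gk} If $V$ is Volterra and $\mu_n(V)=o(n^{-1/p})$ with $p>0$, then $\log\max_{|z|=R}\|(1-zV)^{-1}\|=o(R^p)$.

(F2) (Krein; see \cite{lev}.) An entire function of bounded type in both half-planes $\BC^\pm$ belongs to the Cartwright class. Its exponential type is the larger of its two mean types.

(F3) (P\'olya; see \cite{lev}.) An entire function of zero exponential type that is bounded on $\BZ$ is constant.

(F4) (de Branges \cite[Lemma 8]{db}.) If $f,g$ are entire functions of zero exponential type and $\min(|f(z)|,|g(z)|)\le C/|\ima z|$, then $f\equiv0$ or $g\equiv0$.

(F5) (A consequence of Barry's $\cos\pi\rho$ theorem \cite{barry}.) If $f$ is a nonconstant entire function of order zero, then $\min_{|z|=R}|f(z)|\ge1$ for all $R$ in a set of logarithmic density one.

\section{Size of Volterra parts and ordering of fibres}

\subsection{Size of Volterra parts}
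\begin{proposition}\label{size}
\textup{(1)} If $\LL$ is a complete compact operator and $\ima\LL\in\Sone$, then each Volterra part $V$ of $\LL$ satisfies $\mu_n(V)=o(1/n)$.

\textup{(2)} If $V$ is Volterra, $\ima V\in\Sone$ and $\mu_n(V)=o(1/n)$, then the entire function
\[
F(z)=\det\big[(1-z\rea V)(1-zV)^{-1}\big]
\]
is of Cartwright class and of zero exponential type.
\end{proposition}

\begin{proof}
{\it Step 1: contractive functions.} Write $R_X=R_X(z)=z(1-zX)^{-1}$. For a compact operator $\LL$ with $G=\ima\LL\in\Sone$, let $G=G_+-G_-$ be the decomposition into positive and negative parts, and put $T=\rea\LL+i|G|$. Since $T$ is dissipative, $\|R_T(z)\|\le|z|^2/\ima z$ in $\BC^+$. For $0\le P\le2|G|$ define
\[
\Theta_P=I+iP^{1/2}R_TP^{1/2},\qquad
\delta_P=\det\Theta_P=\det\big[(1-z(T-iP))(1-zT)^{-1}\big].
\]
The resolvent identity gives, in $\BC^+$,
\[
I-\Theta_P^*\Theta_P=P^{1/2}R_T^*\big(2|G|-P-2\ima(1/z)\big)R_TP^{1/2}\ge0.
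\]
Thus $\Theta_P$ is a contraction. It follows that $|\delta_P|\le1$, and that $\|\delta_P\Theta_P^{-1}\|\le1$ wherever $\delta_P\neq0$. Also, $\delta_P$ is analytic near $0$, and $\delta_P(z)=1+iz\tr P+O(z^2)$. Letting $y\to0$ in the inequality $|\delta_P(iy)|\le e^{y\mt\delta_P}$, we get
\begin{equation}\label{julia}
-\tr P\le\mt\delta_P\le0.
\end{equation}

{\it Step 2: the resolvent of a complete operator.} Let $\LL$ be complete. Take $P=2G_-$, so that $\LL=T-iP$, and put $\tau=-\mt\delta_P$. From
\[
R_\LL=R_T-iR_TP^{1/2}\Theta_P^{-1}P^{1/2}R_T
\]
we obtain $\|\delta_PR_\LL\|\le C|z|^4$ for $\ima z>1$. If $x$ is a finite sum of root vectors, then $\langle R_\LL x,x'\rangle$ is rational for every $x'$. Hence
\[
|z^{-4}\delta_P(z)\langle R_\LL(z)x,x'\rangle|\le C\|x\|\,\|x'\|\,e^{-\tau(\ima z-1)},\qquad\ima z>1.
\]
By completeness this holds for all $x$, and so $\mt\langle R_\LL x,x'\rangle\le0$. We may apply the same argument to $-\LL$. Since $R_V$ is a compression of $R_\LL$, every Volterra part $V$ satisfies
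\begin{equation}\label{mtV}
\mt\langle R_{\pm V}x,x'\rangle\le0\quad\text{for all } x,x'.
\end{equation}
Moreover, $\ima V\in\Sone$. Under the hypotheses of (2), condition \eqref{mtV} follows from (F1). It remains to derive both conclusions from \eqref{mtV}.

{\it Step 3: the determinant.} Apply Step 1 to $V$ in place of $\LL$, again with $P=2G_-$. Given $\eps>0$, choose a finite rank spectral projection $Q$ of $P$ such that $P'=P(I-Q)$ has trace less than $\eps$. Since $T-iP'=V+iPQ$, we have
\[
\delta_{P'}=\delta_P\cdot\det(I-iPQR_V).
\]
The last factor is a polynomial in finitely many functions $\langle R_Vx,x'\rangle$. By \eqref{julia} and \eqref{mtV}, $-\eps\le\mt\delta_{P'}\le\mt\delta_P$. Hence $\mt\delta_P=0$.

It follows that $F=\delta_{|G|}/\delta_P$ is of bounded type in $\BC^+$, with nonpositive mean type. Replacing $V$ by $-V$ gives the same in $\BC^-$. By (F2), $F$ is a Cartwright function of zero type. Its zeros are the reciprocals of the nonzero eigenvalues of $\rea V$, so Jensen's formula gives $\mu_n(\rea V)=o(1/n)$. Finally,
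\[
\mu_{2n-1}(V)\le\mu_n(\rea V)+\mu_n(\ima V)=o(1/n).\qedhere
\]
\end{proof}

\subsection{Ordering of fibres}
The next statement is a variant of \cite[Theorems 2.7 and 2.8]{bar} and, like them, uses the idea of de Branges' ordering theorem. We include a proof because our vectors $a$ and $b$ will not be cyclic.

\begin{proposition}\label{order}
Let $\LL=\A+ab^*$, where $\A$ is compact and normal and $\ker\A=0$. Suppose that either

\textup{(a)} $\A$ is selfadjoint and $\LL$ is complete, or

\textup{(b)} the eigenvalues of $\A$, counted with multiplicity, can be numbered so that $s_{m+1}/s_m\to0$.

\noindent Then each fibre of $\LL$ is order isomorphic to a compact subset of $\BR$.
\end{proposition}

\begin{proof}
Suppose that $\M_1$ and $\M_2$ have the same spectral part and neither contains the other. Choose $x_i\in\M_i$ and $y_k\perp\M_k$ with $\langle x_1,y_2\rangle\ne0$ and $\langle x_2,y_1\rangle\ne0$. Put $g_{ik}(z)=\langle(1-z\LL)^{-1}x_i,y_k\rangle$. Then $g_{11}=g_{22}=0$. The functions $g_{12}$ and $g_{21}$ do not vanish at $0$. They are matrix elements of resolvents of Volterra parts of $\LL$, and so they are entire. Since $(1-z\LL)^{-1}-(1-z\A)^{-1}$ has rank at most one, the smaller singular number of the matrix $(g_{ik})$ satisfies
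\begin{equation}\label{min}
\min(|g_{12}(z)|,|g_{21}(z)|)\le\eta(z):=\big\|\big(\langle(1-z\A)^{-1}x_i,y_k\rangle\big)_{i,k=1}^2\big\|.
\end{equation}

In case (a), $g_{12}$ and $g_{21}$ have zero exponential type by Proposition \ref{size} and (F1). Also $\eta(z)\le C|z|/|\ima z|$. Applying (F4) to the functions $(g_{ik}(z)-g_{ik}(0))/z$, $i\neq k$, we find that one of the two, say $g_{12}$, is a nonzero constant. Since $\ker\A=0$, we have $\eta(iy)\to0$ as $y\to\pm\infty$. Hence $g_{21}(iy)\to0$, and $g_{21}\equiv0$ by the Phragm\'en--Lindel\"of principle. This is a contradiction.

In case (b), the functions have order zero by (F1). The radii $R$ such that $R|s_m|\notin[1/2,2]$ for all $m$ form a set of logarithmic density one. On the corresponding circles $\eta$ tends to $0$ uniformly, by dominated convergence. By (F5), $|g_{12}|$ is bounded below on a sequence of these circles. Then \eqref{min} and the maximum principle give $g_{21}\equiv0$, again a contradiction.

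Thus each fibre is a chain. By Subsection \ref{fibres} it is closed under intersections and closed spans. Let $\{f_k\}$ be an orthonormal basis, and let $P_\M$ be the projection onto $\M$. The map $\M\mapsto\sum_k2^{-k}\|P_\M f_k\|^2$ is strictly increasing on the fibre and preserves suprema and infima. Its image is therefore compact.
\end{proof}

\section{A universal perturbation. Proofs of Theorems \ref{universal} and \ref{adjoint}}

Identify $H$ with $\ell^2(I)$ by means of the basis $\{e_j\}_{j\in I}$, and put $t_j=1/s_j$. For $E\subset I$, let $P_E$ be the projection onto $\ell^2(E)$. We may assume that $1\le\omega(t)\le t$ for $t\ge1$. Put $\rho(t)=\omega(|t|)^{1/4}$. Let $\PP_n$ be the space of polynomials of degree less than $n$.

\subsection{Adding one node}
Let $E\subset I$ be finite, with distinct nodes $t_j$ and with given weights $\alpha_j\neq0$, $j\in E$. For a polynomial $p$ put
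\[
\iota_Ep=\sum_{j\in E}\alpha_jp(t_j)e_j.
\]
An orthonormal system $\varphi_1,\dots,\varphi_d$ is \emph{adapted} to $E$ if $\varphi_i=\iota_Ep_i$ with $\deg p_i=i-1$. In this case $\varphi_1,\dots,\varphi_k$ span $\iota_E\PP_k$ for each $k\le d$.

\begin{lemma}\label{node}
Let $\varphi_1,\dots,\varphi_d$ be adapted to $E$, let $1\le k\le d$ and $\eps>0$, and let $1/\gamma$ be the leading coefficient of $p_k$. Add to $E$ an index $j$ with $|t_j|$ sufficiently large.

\textup{(1)} \textup{(Insertion.)} If $\alpha_j=|t_j|^{1-k}/\rho(t_j)$, there is a system adapted to $E\cup\{j\}$ which is termwise $\eps$-close to
\[
\varphi_1,\dots,\varphi_k,\ e_j,\ \varphi_{k+1},\dots,\varphi_d.
\]

\textup{(2)} \textup{(Splitting.)} If $\alpha_j=\gamma t_j^{1-k}$, the same is true for
\[
\varphi_1,\dots,\varphi_{k-1},\ \frac{\varphi_k+e_j}{\sqrt2},\ \frac{\varphi_k-e_j}{\sqrt2},\ \varphi_{k+1},\dots,\varphi_d.
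\]
\end{lemma}

\begin{proof}
Write $t=t_j$ and $\tilde p_i=(1-z/t)p_i$. In the two cases consider, respectively, the polynomials
\begin{gather*}
p_1,\dots,p_k,\ \frac{z^k}{\alpha_jt^k},\ \tilde p_{k+1},\dots,\tilde p_d;\\
p_1,\dots,p_{k-1},\ \frac{p_k}{\sqrt2},\ \frac{(1-2z/t)p_k}{\sqrt2},\ \tilde p_{k+1},\dots,\tilde p_d.
\end{gather*}
Each list has degrees $0,1,\dots,d$. Let $|t|\to\infty$. Then $\tilde p_i(t)=0$ and $\iota_E\tilde p_i\to\varphi_i$. In case (1), $\alpha_jp_i(t)\to0$ for $i\le k$, and $|\alpha_jt^k|=|t|/\rho(t)\to\infty$. In case (2), $\alpha_jp_i(t)\to0$ for $i<k$, and $\alpha_jp_k(t)\to1$. Hence the images of these polynomials under $\iota_{E\cup\{j\}}$ differ by $o(1)$ from the orthonormal systems in the statement. The Gram--Schmidt process changes them by $o(1)$ and preserves the degrees.
\end{proof}

\subsection{Construction of $a$ and $b$}
We select indices one at a time, and declare each of them \emph{central}, \emph{left} or \emph{right}. The first selected node has modulus at least $1$. The $m$th is at least $2^{m+2}$ times larger in modulus than the preceding one. Apart from this, each node may be taken as far away as we wish.

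Let $I_0$ and $I_-$ be the sets of central and left indices, and let $I_+$ consist of all other indices. Each $j\in I_0\cup I_-$ will receive a weight $\alpha_j\ne0$, and we put $a_j=s_j\alpha_j$. We put $a=0$ on $I_+$, and $b=0$ on $I_-$ and on the indices that are never selected.

\medskip
{\bf Finite approximations.} Let $I_0^n$ consist of the first $n$ central indices, and let $l_j^n\in\PP_n$ be the Lagrange basis polynomials for the corresponding nodes. Define $b^n\in\ell^2(I_0^n)$ by
\[
\overline{b^n_j}=-l_j^n(0)/\alpha_j.
\]
Let $E=I_0^n\cup J$ with a finite set $J\subset I_-$, and put $\LL_E=\A P_E+(P_Ea)(b^n)^*$. For $p\in\PP_n$ we have $\langle\iota_Ep,b^n\rangle=-p(0)$, and therefore
\begin{equation}\label{shift}
\LL_E\,\iota_Ep=\iota_E\,\frac{p(z)-p(0)}{z}.
\end{equation}
In particular, $V_n:=\LL_{I_0^n}$ is nilpotent. Put $a^n=P_{I_0^n}a$. For a left index $j$, respectively a right index $j$, define the functionals
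\begin{equation}\label{uv}
u_j^n(x)=-\alpha_j\langle(1-t_jV_n)^{-1}x,b^n\rangle,\qquad
v_j^n(x)=\langle x,\bar b_jt_j(1-t_jV_n)^{-1}a^n\rangle.
\end{equation}
Expanding the resolvent and using \eqref{shift}, we get
\begin{equation}\label{eval}
u_j^n(x)=\alpha_jp(t_j),\quad\text{where } p\in\PP_n,\ \ \iota_{I_0^n}p=P_{I_0^n}x.
\end{equation}

The first central weight is $1$. The $(n+1)$st central node $t$ receives the weight $|t|^{1-n}/\rho(t)$. Passing from $b^n$ to $b^{n+1}$ multiplies each old coordinate $\overline{b_j^n}$ by $t/(t-t_j)$. The new coordinate is $O(\rho(t)/|t|)$, because the new Lagrange polynomial is $O(|t|^{-n})$ at $0$. Consequently,
\begin{equation}\label{cauchy}
\|V_{n+1}-V_n\|+\|a^{n+1}-a^n\|+\|b^{n+1}-b^n\|\to0\quad\text{as }|t|\to\infty.
\end{equation}
We shall make these differences summable, and denote the limits by $V$, $a^\infty$, $b^\infty$. We put $b=b^\infty$ on $I_0$. Then $V=\A+a^\infty(b^\infty)^*$ on $N=\ell^2(I_0)$. This operator is Volterra, being a norm limit of nilpotent operators of finite rank. Define $u_j$ and $v_j$ by \eqref{uv}, with $V,a^\infty,b^\infty$ in place of $V_n,a^n,b^n$.

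\medskip
{\bf Histories.} A \emph{history} of length $n$ is a sequence $\pi=(\Pi_1,\dots,\Pi_n)$ of partitions of $[0,1)$ with the following properties: $\Pi_1$ is trivial, and each $\Pi_{m+1}$ either equals $\Pi_m$ or is obtained from it by halving one interval. There are finitely many histories of each length. Let $r=r(\pi)\le n$ be the number of intervals of $\Pi_n$. Let $\chi_1,\dots,\chi_r$ be their indicator functions, normalized in $L^2(0,1)$ and listed from left to right, and let $X_\pi$ be their span.

To each history $\pi$ of length $n$ we attach a finite set $J_\pi\subset I_-$ and a system $\varphi_1^\pi,\dots,\varphi_n^\pi$ adapted to $E_\pi=I_0^n\cup J_\pi$. Define an isometry $W_\pi$ on $X_\pi$ by $W_\pi\chi_i=\varphi_i^\pi$, and let $Y_\pi$ be the span of the $\varphi_i^\pi$ with $i>r$. Thus
\begin{equation}\label{split}
\iota_{E_\pi}\PP_n=W_\pi X_\pi\oplus Y_\pi.
\end{equation}
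Whenever $\pi'$ extends $\pi$ by one partition, we shall have $J_\pi\subset J_{\pi'}$ and
\begin{equation}\label{close}
\|W_{\pi'}|_{X_\pi}-W_\pi\|\le2^{-n},\qquad\|P_{E_\pi}|_{Y_{\pi'}}\|\le2^{-n}.
\end{equation}

\medskip
{\bf The induction.} Stage $1$ begins with the choice of the first central index $j$. For the only history of length $1$ we put $J_\pi=\emptyset$ and $\varphi_1^\pi=e_j$. Stage $n+1$ begins with Steps A and B below. Every stage ends with Steps C and D.

\smallskip
{\it Step A: the central node.} Select the $(n+1)$st central index $j$ so that the sum in \eqref{cauchy} is less than $2^{-n-1}\min_{m\le n}\eps_m$, where the numbers $\eps_m\in(0,1)$ come from Step D. Its weight is that of Lemma \ref{node}(1) with $k=d=n$. Taking the node far enough, we obtain, for all histories $\pi$ of length $n$ at once, systems adapted to $E_\pi\cup\{j\}$ that are close to $\varphi_1^\pi,\dots,\varphi_n^\pi,e_j$.

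\smallskip
{\it Step B: the histories.} Treat in turn the histories $\pi'$ of length $n+1$, using new left indices for each of them. Let $\pi'$ extend $\pi$, put $r'=r(\pi')$, and start from the system obtained for $\pi$ in Step A.
\begin{itemize}
\item If $\pi'$ halves the $k$th interval, add one left index by Lemma \ref{node}(2) and discard the last vector of the new system.
\item In either case, then add $n+1-r'$ left indices by Lemma \ref{node}(1) with $k=r'$, discarding the last vector each time.
\end{itemize}
Let $J_{\pi'}$ consist of $J_\pi$ and these indices, and let $\{\varphi_i^{\pi'}\}$ be the resulting system. Its first $r'$ vectors are close to $\varphi_1^\pi,\dots,\varphi_r^\pi$, with $\varphi_k^\pi$ replaced by the pair $(\varphi_k^\pi\pm e_{j'})/\sqrt2$ if a halving took place; here $j'$ is the splitting index. This agrees with the identity $\chi_k=(\chi_k'+\chi_{k+1}')/\sqrt2$ for the two halves. The other vectors are close to basis vectors with indices outside $E_\pi$. All errors can be made as small as we wish, so we can ensure \eqref{close}.

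\smallskip
{\it Step C at stage $n$: nodes for completeness.} Suppose that $|\tau_1|\ge1$ and $|\tau_{i+1}|\ge2|\tau_i|$, $1\le i<n$. Then $(1+|\tau_l|)/|\tau_i-\tau_l|\le4$ for $i\ne l$. By Lagrange's formula, the sum of the moduli of the coefficients of any $q\in\PP_n$ is at most $4^{n-1}\sum_i|q(\tau_i)|$, wherever the points $\tau_i$ lie.

The vector $a^n$ is cyclic for $\A$ on $\ell^2(I_0^n)$, and hence for $V_n$. So both maps
\[
x\mapsto\iota_{I_0^n}^{-1}x,\qquad x\mapsto\langle(1-zV_n)^{-1}a^n,x\rangle
\]
from $\ell^2(I_0^n)$ to $\PP_n$ are injective. It follows that there is a number $d_n>0$, independent of the nodes about to be chosen, with the following property. If we select $n$ new left indices with $\alpha_j=d_n$ and $n$ new right indices with $\bar b_j=d_ns_j$, then, summing over these indices,
\begin{equation}\label{large}
\sum|u_j^n(x)|^2\ge n^2\|P_{I_0^n}x\|^2,\qquad\sum|v_j^n(x)|^2\ge n^2\|P_{I_0^n}x\|^2.
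\end{equation}
We make such a selection. These left indices belong to no $J_\pi$.

\smallskip
{\it Step D at stage $n$: the tolerance.} By the rule in Step A, the limits $V,a^\infty,b^\infty$ will be $\eps_n$-close to $V_n,a^n,b^n$. Choose $\eps_n$ so small that this implies
\begin{equation}\label{tol}
\sum\|u_j-u_j^n\|^2\le4^{-n},\qquad\sum\|v_j-v_j^n\|^2\le4^{-n},
\end{equation}
where the sums run over the left, respectively right, indices selected so far. This is possible because the operators $1-t_jV_n$ are invertible.

\medskip
{\bf Smoothness.} If $j$ is the $n$th central index, then $|b_j|\le2|b_j^n|$ by the lacunarity of the nodes. Hence every selected index satisfies $(|a_j|+|b_j|)|t_j|\le C\rho(t_j)$, where $C$ depends only on the choices made before $j$. Since $\rho(t)^2/\omega(|t|)\to0$, we can also require the $m$th selected index, $m\ge2$, to contribute at most $2^{-m}$ to the sum \eqref{smooth}. Then \eqref{smooth} holds, and in particular $a,b\in H$.

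\subsection{Completeness}
The operator $\LL=\A+ab^*$ has the form of Lemma \ref{glue}, with $H_\pm=\ell^2(I_\pm)$, $C_+e_j=\bar b_ja^\infty$ and $C_-e_j=\bar a_jb^\infty$. The series \eqref{plus} and \eqref{minus} are $\sum|v_j(h)|^2$ and $\sum|u_j(h)|^2$. By \eqref{large} and \eqref{tol}, the square root of each of them is at least $n\|P_{I_0^n}h\|-\|h\|$ for every $n$. So both diverge when $h\in N\setminus\{0\}$. Thus $\LL$ is bicomplete and $\sigma(\LL)\subset\sigma(\A)$.

\subsection{The fibre of an infinite history}\label{infhist}
Fix an infinite history $(\Pi_n)_{n\ge1}$. Write $J_n,E_n,X_n,Y_n,W_n$ for the objects attached to its initial segment of length $n$. Put $J=\bigcup J_n$ and $E=I_0\cup J$, and let $X$ be the closure of $\bigcup X_n$ in $L^2(0,1)$. By \eqref{close}, the $W_n$ converge to an isometry $W:X\to\ell^2(E)$, and $\|W|_{X_n}-W_n\|\le2^{1-n}$.

Let $K'\subset[0,1]$ be the closure of the set of endpoints of all the partitions. The subspace $\E=\ell^2(I_-\setminus J)$ is spanned by eigenvectors of $\LL$. We prove that \emph{its fibre is isomorphic to $K'$}.

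\smallskip
{\it Step 1: the space $D$.} Let $\LL'$ and $D$ be as in \eqref{defD}, and let $y(z)=(1-z\LL')^{-1}x$. The $H_+$-component of $y$ is $(1-z\A)^{-1}P_{I_+}x$. It is entire only if $P_{I_+}x=0$. In that case, with $x_0=P_{I_0}x$,
\[
P_{I_0}y=(1-zV)^{-1}x_0,\qquad
(1-zs_j)y_j=x_j+za_j\langle(1-zV)^{-1}x_0,b^\infty\rangle,\quad j\in J.
\]
At $z=t_j$ the last expression equals $x_j-u_j(x_0)$. Therefore
\[
D=\{x\in\ell^2(E):\ x_j=u_j(x_0)\ \text{for all } j\in J\}.
\]
Similarly, by \eqref{eval},
\[
\iota_{E_n}\PP_n=\{x\in\ell^2(E_n):\ x_j=u_j^n(x_0)\ \text{for all } j\in J_n\}.
\]

\smallskip
{\it Step 2: $D=WX$.} Since $u_j^n\to u_j$ in norm, passing to the limit gives $WX\subset D$.

Now let $x\in D$ be orthogonal to $WX$. Let $x^n$ be the element of $\iota_{E_n}\PP_n$ that agrees with $x$ on $I_0^n$. By \eqref{tol}, $\|x^n-P_{E_n}x\|\le2^{-n}\|x\|$, so $x^n\to x$. Using \eqref{split}, write $x^n=W_nf_n+y_n$ with bounded sequences $f_n\in X_n$ and $y_n\in Y_n$. Then
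\[
\langle x,W_nf_n\rangle=\langle x,(W_n-W)f_n\rangle\to0.
\]
The second inequality in \eqref{close} shows that $y_n\to0$ weakly. Hence $\|x\|^2=\lim\langle x,x^n\rangle=0$.

\smallskip
{\it Step 3: invariant subspaces.} For $q\in K'$ let $X(q)$ consist of the functions in $X$ that vanish on $[q,1)$. These subspaces increase strictly with $q$, and they depend continuously on $q$ with respect to monotone limits.

The restriction of $\LL'$ to $\ell^2(E)$ is $\LL_E:=\A P_E+(P_Ea)(b^\infty)^*$, the norm limit of the operators $\LL_{E_n}$. Let $q$ be an endpoint of $\Pi_m$ and let $n\ge m$. Then $W_n(X_n\cap X(q))=\iota_{E_n}\PP_k$ for some $k$, and this space is $\LL_{E_n}$-invariant by \eqref{shift}. So $\langle\LL_{E_n}W_nf,W_ng\rangle=0$ whenever $f,g\in X_m$ are supported in $[0,q)$ and $[q,1)$, respectively. Letting $n\to\infty$ and using the invariance of $D=WX$, we see that $WX(q)$ is invariant. By continuity this holds for all $q\in K'$.

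The operator $\LL_E$ on $\ell^2(E)$ satisfies hypothesis (b) of Proposition \ref{order}, and $\Lat(\LL_E|_D)$ is its fibre of $\{0\}$. Hence any $Y\in\Lat(\LL_E|_D)$ is comparable with every $WX(q)$. Let $q_-$ be the largest $q\in K'$ with $WX(q)\subset Y$, and $q_+$ the smallest with $Y\subset WX(q)$. No point of $K'$ lies strictly between them. Functions in $X$ are constant on the gaps of $K'$, so $\dim(X(q_+)\ominus X(q_-))\le1$. Thus $Y$ is one of the spaces $WX(q_\pm)$. We conclude that
\[
\Lat(\LL'|_D)=\{WX(q):\ q\in K'\},
\]
as required.

\subsection{End of the proofs}
\begin{proof}[Proof of Theorem \ref{universal}]
A one-point set is isomorphic to the fibre of $H$. If $K$ has at least two points, it suffices to find an infinite history for which $K'$ is isomorphic to $K$.

Choose a countable dense set $Q\subset K$ containing $\min K$, $\max K$ and the endpoints of all gaps of $K$. List its points other than $\min K$ and $\max K$ as $q_1,q_2,\dots$. Put $\theta(\min K)=0$ and $\theta(\max K)=1$. Define $\theta(q_n)$ inductively as the mean of the values of $\theta$ at the two neighbours of $q_n$ among the points already treated. The points $\theta(q_1),\dots,\theta(q_n)$ determine $\Pi_{n+1}$. If $Q$ is finite, we repeat the last partition indefinitely.

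Suppose that points of $K$ accumulate at $x$ from one side. Then the interval between treated points that adjoins $x$ on that side, or contains $x$, is subdivided infinitely often. So the length of the corresponding interval of $\Pi_n$ tends to $0$. Hence $\theta$ extends to a continuous nondecreasing map of $K$ onto $K'$. It is strictly increasing, since $[x,x']$ contains two points of $Q$ whenever $x<x'$ are in $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
Take the history just constructed and the corresponding set $J$. Replace $a_j$ by $0$ for $j\in I_-\setminus J$. The new operator is the orthogonal sum of $\A|_\E$ and the operator $\LL'$ of Subsection \ref{infhist}. It is complete, because $\LL'$ is a quotient of a complete operator. The orthogonal complement to the root vectors of its adjoint is $D$, and $\Lat(\LL'|_D)$ is isomorphic to $K$. Its kernel lies in $D$, and is nonzero exactly when $D$ contains a one-dimensional invariant subspace. This happens if and only if $0$ is isolated in $K'$.
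\end{proof}

\section{Finite rank and trace class perturbations}

\subsection{Proof of Theorem \ref{finite}}
(i)$\Rightarrow$(ii). The estimate of $\mu_n(V)$ is Proposition \ref{size}. Write $\LL=\A+ab^*$ with $a,b:\BC^r\to H$, and let $V$ act on $\M\ominus\E(\M)$. Put $Z=\ker V\cap\ker V^*$ and $\Gamma x=(a^*x,b^*x)\in\BC^{2r}$. Then
\[
\langle(\ima\LL)x,x\rangle=\ima\langle b^*x,a^*x\rangle
\]
is the value at $\Gamma x$ of a Hermitian form of signature $(r,r)$.

If $x\in Z$, then $\LL x\in\E(\M)$ and $\LL^*x\perp\E(\M)$. If also $\Gamma x=0$, then $\LL x=\LL^*x$. So $\LL^*x=0$, and $x=0$ by the completeness of $\LL$. Thus $\Gamma$ is injective on $Z$.

Let $D_+$ be the positive spectral subspace of $\ima V$. On $Z\oplus D_+$ the form $\langle(\ima V)x,x\rangle$ is nonnegative and vanishes only on $Z$. Hence $\Gamma$ maps $Z\oplus D_+$ injectively onto a nonnegative subspace of $\BC^{2r}$. This gives $\dim Z+n_+(V)\le r$. The same argument applies to $n_-(V)$.

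\medskip
(ii)$\Rightarrow$(i). Let $V$ act on $N$, and let $Z=\ker V\cap\ker V^*$.

{\it Step 1: $V=B+ab^*$, where $B$ is selfadjoint and injective and $a,b:\BC^r\to N$.} Replacing $V$ by $-V$ if necessary, assume that $n_-(V)\le n_+(V)$. Write $\ima V=G_+-G_-$. For $x\in\ker V$ we have $\|G_+^{1/2}x\|=\|G_-^{1/2}x\|$. So there is an isometry $U:\Ran G_-\to\Ran G_+$ with $UG_-^{1/2}=G_+^{1/2}$ on $\ker V$. The subspace
\[
N_0=Z^\perp\cap\ker\big(G_+^{1/2}+UG_-^{1/2}\big)
\]
has codimension at most $r$, and $\langle Vx,x\rangle$ is real on it. If $x\in N_0\cap\ker V$, then $G_\pm^{1/2}x=0$. Hence $x\in Z$, and so $x=0$.

Let $P$ be the projection onto $N_0$. For real $\tau$, the compact selfadjoint operator
\[
B_\tau=VP+PV^*-PVP+\tau(I-P)
\]
agrees with $V$ on $N_0$. If $0\ne x_\tau\in\ker B_\tau$, then $(I-P)x_\tau\neq0$. These vectors are orthogonal for different $\tau$, since
\[
(\tau-\tau')\langle(I-P)x_\tau,x_{\tau'}\rangle=\langle(B_\tau-B_{\tau'})x_\tau,x_{\tau'}\rangle=0.
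\]
So $B_\tau$ is injective for all but at most $r$ values of $\tau$. We take $B$ to be such a $B_\tau$.

{\it Step 2: cyclicity.} The smallest $V$-invariant subspace containing $\Ran a$ is also $B$-invariant. On its orthogonal complement $B$ coincides with $V^*$, and so is both selfadjoint and Volterra, hence zero. As $B$ is injective, the complement is trivial. Thus $\Ran a$ is cyclic for $V$. In the same way $\Ran b$ is cyclic for $V^*$.

{\it Step 3: the extension.} Let $H_\pm$ be two copies of a space with an orthonormal basis $e_{n,i}$, where $n\in\BZ\setminus\{0\}$ and $1\le i\le r$. Put $\A_\pm e_{n,i}=e_{n,i}/n$. Let $y:\BC^r\to H_\pm$ send the $i$th basis vector to $\sum_ne_{n,i}/n$, and set
\[
\LL=(\A_-\oplus B\oplus\A_+)+(y\oplus a\oplus0)(0\oplus b\oplus y)^*.
\]
This operator has the form of Lemma \ref{glue}, with $C_+=ay^*$ and $C_-=by^*$. If $a^{(i)}$ are the columns of $a$, the series \eqref{plus} is
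\[
\sum_{n,i}|f_i(n)|^2,\qquad f_i(z)=\langle(1-zV)^{-1}a^{(i)},h\rangle.
\]
By (F1), the functions $f_i$ have zero exponential type. If the series converges, they vanish identically by (F3), and then $h=0$ by Step 2. Condition \eqref{minus} is checked in the same way. \qed

\subsection{Proof of Theorem \ref{nuclear}}
Write $X\equiv X'$ if $X$ is unitarily equivalent to a trace class perturbation of $X'$.

(i)$\Rightarrow$(ii). Clearly $\ima V\in\Sone$, and Proposition \ref{size} gives $\mu_n(V)=o(1/n)$. The operator $\LL$ is triangular with respect to the decomposition $\E(\M)\oplus(\M\ominus\E(\M))\oplus\M^\perp$. Its blocks above the diagonal are blocks of $\LL-\LL^*$, so they are of trace class. Hence $\A\equiv\rea V\oplus\A'$ for some compact selfadjoint $\A'$.

Now we use Kato's theorem \cite{kato}: if two compact selfadjoint operators differ by a trace class operator, then their nonzero eigenvalues, supplemented by zeros, can be enumerated so that the differences are summable. This gives the sequence $(s_k')$.

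\medskip
(ii)$\Rightarrow$(i). Let $V$ act on $N$.

{\it Step 1: a complete extension by trace class blocks.} By (F1) and Cauchy's estimates, $\|V^n\|^{1/n}=o(1/n)$. Let $(h_m)$ be a sequence of unit vectors in $N$ such that every unit vector is the limit of a subsequence. For each $m$ put $\eps=2^{-m}$, and choose $n\ge m$ such that
\[
\|V^n\|\le w^n/2m,\qquad w=\eps/n.
\]
The $m$th block of $H_+$ has an orthonormal basis $e_1,\dots,e_n$, on which we set
\[
\A_+e_k=s_ke_k,\quad s_k=we^{2\pi ik/n},\qquad C_+e_k=\eps n^{-1/2}h_m.
\]
On this block both $\A_+$ and $C_+$ have trace norm $\eps$. So $\A_+,C_+\in\Sone$. Averaging over the roots of unity, we get
\[
\sum_{k=1}^n\frac{s_k}{\eps\sqrt n}\,(s_k-V)^{-1}C_+e_k
=\frac1n\sum_{k=1}^n(1-V/s_k)^{-1}h_m=(1-V^n/w^n)^{-1}h_m.
\]
The coefficient vector on the left has norm $1/n$, and the right-hand side is within $1/m$ of $h_m$. By the Cauchy--Schwarz inequality, the $m$th block contributes at least
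\[
m^2\big(|\langle h_m,h\rangle|-\|h\|/m\big)_+^2
\]
to the series \eqref{plus}. So this series diverges for $h\ne0$.

The same construction for $V^*$ gives $\A_-,C_-\in\Sone$ satisfying \eqref{minus}. Lemma \ref{glue}, with zero in the corner, yields a bicomplete operator $\LL_0$ with Volterra part $V$. Moreover, $\LL_0\equiv\rea V\oplus O$, where $O$ is the zero operator on an infinite-dimensional space.

{\it Step 2: matching the spectrum.} The operator $\A$ has an infinite summable subsequence of eigenvalues, and so $\A\equiv\A\oplus O$. Write $\A=\A_1\oplus\A'$, where the eigenvalues of $\A_1$ are the nonzero terms of $(s_k')$. By (ii), $\A_1\oplus O\equiv\rea V\oplus O$. Therefore
\[
\A\equiv\A_1\oplus O\oplus\A'\equiv\LL_0\oplus\A'.
\]
Since $\A'$ is selfadjoint and injective, the last operator is bicomplete, and $V$ is one of its Volterra parts. \qed

\begin{proof}[Proof of Corollary \ref{bm}]
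We use the Beurling--Malliavin theorems \cite{bm1,bm2} in Redheffer's form \cite{red}. Let $\lambda_k\neq0$ be the zeros, with multiplicities, of a Cartwright function of zero exponential type. Then for every $c>0$ there are distinct nonzero integers $\nu_k$ such that $\sum_k|1/\lambda_k-c/\nu_k|<\infty$.

By Proposition \ref{size}(2), this applies to $\lambda_k=1/\beta_k$. So the last condition in Theorem \ref{nuclear}(ii) follows from the first two.
\end{proof}

\begin{remark}
In Theorems \ref{finite} and \ref{nuclear} the proofs of necessity use only the completeness of $\LL$. If the block $H_-$ is omitted in the proofs of sufficiency, $\LL$ remains complete and $V$ becomes its restriction to an invariant subspace. Hence the conditions (ii) also characterize the Volterra operators that have complete extensions in the respective classes. In this form the two theorems are the counterparts of Nikolski's theorem for finite rank and trace class perturbations of selfadjoint operators.
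\end{remark}

\begin{thebibliography}{99}

\bibitem{bar} A. Baranov, Spectral theory of rank one perturbations of normal compact operators, \emph{Algebra i Analiz} 30 (2018), no. 5; arXiv:1804.02349.

\bibitem{bb} A. Baranov, Yu. Belov, Systems of reproducing kernels and their biorthogonal: completeness or incompleteness?, \emph{Int. Math. Res. Not.} (2011), 5076--5108.

\bibitem{bbb} A. Baranov, Yu. Belov, A. Borichev, Spectral synthesis in de Branges spaces, \emph{Geom. Funct. Anal.} 25 (2015), 417--452.

\bibitem{by} A. Baranov, D. Yakubovich, Completeness and spectral synthesis of nonselfadjoint one-dimensional perturbations of selfadjoint operators, \emph{Adv. Math.} 302 (2016), 740--798; arXiv:1212.5965.

\bibitem{barry} P. D. Barry, On a theorem of Besicovitch, \emph{Quart. J. Math. Oxford} (2) 14 (1963), 293--302.

\bibitem{bm1} A. Beurling, P. Malliavin, On Fourier transforms of measures with compact support, \emph{Acta Math.} 107 (1962), 291--309.

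\bibitem{bm2} A. Beurling, P. Malliavin, On the closure of characters and the zeros of entire functions, \emph{Acta Math.} 118 (1967), 79--93.

\bibitem{db} L. de Branges, \emph{Hilbert Spaces of Entire Functions}, Prentice-Hall, 1968.

\bibitem{gk} I. Gohberg, M. Krein, \emph{Introduction to the Theory of Linear Nonselfadjoint Operators}, Amer. Math. Soc., 1969.

\bibitem{ham} H. Hamburger, \"Uber die Zerlegung des Hilbertschen Raumes durch vollstetige lineare Transformationen, \emph{Math. Nachr.} 4 (1951), 56--69.

\bibitem{kato} T. Kato, Variation of discrete spectra, \emph{Comm. Math. Phys.} 111 (1987), 501--504.

\bibitem{lev} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.

\bibitem{mar} A. S. Markus, The problem of spectral synthesis for operators with point spectrum, \emph{Math. USSR-Izv.} 4 (1970), 670--696.

\bibitem{nab} S. N. Naboko, Functional model of perturbation theory and its applications to scattering theory, \emph{Trudy Mat. Inst. Steklov.} 147 (1980), 86--114.

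\bibitem{nik} N. K. Nikolski, Complete extensions of Volterra operators, \emph{Math. USSR-Izv.} 3 (1969), 1271--1276.

\bibitem{red} R. M. Redheffer, Completeness of sets of complex exponentials, \emph{Adv. Math.} 24 (1977), 1--62.

\end{thebibliography}

\end{document}
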